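\documentclass[twoside,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sCoalg}{\mathrm{sCoalg}}
\newcommand{\sPSh}{\mathrm{sPSh}(\mathcal{C})}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Cof}{\mathrm{Cof}}
\newcommand{\inj}{\text{-}\mathrm{inj}}
\newcommand{\cell}{\text{-}\mathrm{cell}}

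\begin{document}
\title{Simplicial presheaves of coalgebras by a cardinality argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Raptis' theorem that simplicial coalgebras over a presheaf of commutative rings on a site form a left proper, simplicial, cofibrantly generated model category. One closure lemma, which does not involve the topology, yields the local presentability of the category and both generating sets. It also shows that every injective map is a cofibration. No other model category of presheaves and no accessibility theorem is used. We also give a direct proof of the accompanying embedding theorem for presheaves of algebraically closed fields.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Fix a small Grothendieck site $\cC$ and a presheaf $\cR$ of commutative unital rings on it. An \emph{$\cR$-coalgebra} is a presheaf of $\cR$-modules $A$ with a coassociative, cocommutative comultiplication $\mu\colon A\to A\otimes A$ and a counit $\epsilon\colon A\to\cR$, where $\otimes$ is the sectionwise tensor product over $\cR$. We write $\sCoalg_\cR$ for the category of simplicial $\cR$-coalgebras and $\Phi$ for the forgetful functor to simplicial $\cR$-modules. A morphism $f$ is a \emph{$\Phi$-monomorphism} if $\Phi(f)$ is injective. It is a \emph{weak equivalence} if the underlying map of simplicial presheaves is a local weak equivalence, and $\cW_\cR$ denotes the class of these maps.

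Throughout, $\lambda$ is the least infinite cardinal which is at least the number of morphisms of $\cC$ and at least the cardinality of each ring $\cR(U)$.

\begin{theoremA}
The class $\cW_\cR$ and the $\Phi$-monomorphisms are the weak equivalences and the cofibrations of a model structure on $\sCoalg_\cR$, which is left proper, simplicial and cofibrantly generated. For every regular cardinal $\kappa>\lambda$, the cofibrations are generated by the $\Phi$-monomorphisms between $\kappa$-presentable objects.
\end{theoremA}

This contains \cite[Theorem A]{Ra}, where the cofibrations are defined to be the maps generated by this set, for $\kappa$ sufficiently large. The cardinals $\kappa>\lambda$ are the concrete choice proposed there (see also Remark \ref{smaller}). Whether all $\Phi$-monomorphisms can serve as cofibrations is left open at the end of \cite[Section 4]{Ra}. The case of a single field is due to Goerss \cite{G}.

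Two routes to the model structure are known to us. Raptis applies Smith's recognition theorem \cite{Be}. To check its hypotheses he uses Jardine's model category of simplicial presheaves, the theorem that the weak equivalences of a combinatorial model category are accessible, the theorem on preimages of accessible subcategories, and two model structures on simplicial $\cR$-modules. Related constructions appear in \cite{Gu,RR}. The more recent route is left induction along $\Phi$, with the criterion of Hess--K\k{e}dziorek--Riehl--Shipley \cite[Theorem 2.2.1]{HKRS} (see also \cite{BHK,GKR}). This already gives all $\Phi$-monomorphisms as cofibrations. It takes as input the injective model structure on simplicial $\cR$-modules and the local presentability of $\sCoalg_\cR$, and it obtains cofibrant generation from the theorem of Makkai and Rosick\'y on limits of combinatorial categories \cite{MR}.

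Our proof uses none of these results. Given a $\Phi$-monomorphism $A\to B$, we find around any element of $B$ a subobject $A'\to B'$ of cardinality at most $\lambda$ for which
\[
B'/A'\longrightarrow B/A\qquad\text{and}\qquad H_*(B'/A')\longrightarrow H_*(B/A)
\]
are \emph{sectionwise injective}. The first property lets us attach $B'$ to $A$ and remain inside $B$. The second makes $A'\to B'$ a weak equivalence whenever $A\to B$ is one, since a subpresheaf of a locally zero presheaf is locally zero. Thus cofibrations and trivial cofibrations are decomposed into cells at the same time, and a mapping cylinder does the rest.

The method is the cardinality argument of Bousfield \cite{Bo}, which Jardine \cite{Ja1} used for simplicial presheaves, combined with Barr's construction of small subcoalgebras \cite{Ba}. For a general study of cellular generation by L\"owenheim--Skolem arguments, see Cox--Kamsma--Rosick\'y \cite{CKR}. The mapping cylinder is the one used in \cite[Section 4]{Ra}, and the way we apply it is a form of the cylinder argument in \cite{HKRS}. What we add is the observation that Barr's construction can be carried out on the morphism $A\to B$ itself, with the two conditions above included at no extra cost. This avoids the obstacle noted in \cite{Ra}, namely that an intersection of subcoalgebras need not be a subcoalgebra.

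Now let $\sF$ be a presheaf of fields. The free module $\sF\{X\}$ on a simplicial presheaf $X$ is a simplicial coalgebra with $\mu(x)=x\otimes x$ and $\epsilon(x)=1$. Call a map $f$ in $\sPSh$ an \emph{$\sF$-homology equivalence} if $\sF\{f\}\in\cW_\sF$. Let $\mathrm{L}_\sF\sPSh_{\mathrm{inj}}$ be the left Bousfield localization of Jardine's model category at these maps. Its existence will follow from the proof of Theorem A.

\begin{theoremB}
If every field $\sF(U)$ is algebraically closed, then
\[
\mathbb{L}\sF\{-\}\colon \Ho(\mathrm{L}_\sF\sPSh_{\mathrm{inj}})\longrightarrow\Ho(\sCoalg_\sF)
\]
is a fully faithful functor.
\end{theoremB}

This is \cite[Theorem B]{Ra}. We keep the strategy of Goerss \cite{G}, which is to split off the span of the group-like elements naturally. (Stelzer \cite{St} has extended it to flat pointed coalgebras over a principal ideal domain.) The decomposition behind the splitting is classical \cite[Chapter VIII]{Sw}. We prove it by linear algebra, describing the summands by a formula that visibly commutes with change of fields. Hence the theorem on group-like elements under base change, which is quoted in \cite{Ra}, is not needed.

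\medskip
\noindent\textit{Organization of the paper.} Section \ref{bounded} contains the closure lemma, and Section \ref{review} recalls the homological description of $\cW_\cR$. Theorem A is proved in Section \ref{proofA}. In Section \ref{comparison} we restrict that proof to simplicial presheaves, and Section \ref{proofB} proves Theorem B.

\section{Preliminaries on bounded subcoalgebras}\label{bounded}

Let $\cD$ be $\Delta\times\cC$ or $[1]\times\Delta\times\cC$, and pull $\cR$ back to $\cD$. A coalgebra on $\cD$ is then an object of $\sCoalg_\cR$ in the first case and a morphism of $\sCoalg_\cR$ in the second. Colimits of coalgebras exist and are computed on underlying modules.

An \emph{element} of a presheaf $X$ on $\cD$ is an element of $\coprod_{d}X(d)$. We call $X$ \emph{bounded} if it has at most $\lambda$ elements. Any $\lambda$ elements of a module generate a bounded submodule. By a \emph{subcoalgebra} of a coalgebra $X$ we mean a submodule $X'$ such that $X'^{\otimes n}\to X^{\otimes n}$ is injective for $n=2,3$ and $\mu(X')\subseteq X'\otimes X'$. By injectivity, $X'$ inherits the coalgebra axioms, and any coalgebra map into $X$ with image in $X'$ is a coalgebra map into $X'$.

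\begin{lemma}\label{closure}
Let $X$ be a coalgebra on $\cD$, and let $F$ be a functor from the poset of submodules of $X$ to abelian groups. Suppose that $F$ takes directed unions to colimits and that $|F(M)|\le\lambda$ for bounded $M$. Then any set $S$ of at most $\lambda$ elements of $X$ lies in a bounded subcoalgebra $X'$ such that $F(X')\to F(X)$ is injective.
\end{lemma}

\begin{proof}
The functor
\[
G(M)=F(M)\oplus\bigoplus_{d\in\cD}\big(M(d)^{\otimes2}\oplus M(d)^{\otimes3}\big)
\]
satisfies the same hypotheses as $F$. Let $M$ be a bounded submodule. Since $X$ is the directed union of the bounded submodules $N\supseteq M$,
\begin{itemize}
\item[(a)] each element of the kernel of $G(M)\to G(X)$ vanishes in some $G(N)$;
\item[(b)] for each $x\in M$, the element $\mu(x)$ comes from some $N\otimes N$.
\end{itemize}
These are at most $\lambda$ requirements, so one bounded submodule $M^+\supseteq M$ meets them all. Let $M_0$ be generated by $S$, and put $M_{k+1}=M_k^+$ and $X'=\bigcup_{k<\omega}M_k$. Every element of $G(X')$ comes from some $G(M_k)$. If it vanishes in $G(X)$, then it vanishes in $G(M_{k+1})$ by (a). So $G(X')\to G(X)$ is injective, and $\mu(X')\subseteq X'\otimes X'$ by (b).
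\end{proof}

The case $F=0$ recovers the following result, which goes back to Barr \cite{Ba} and Fox \cite{F}.

\begin{corollary}\label{presentable}
The category $\sCoalg_\cR$ is locally $\lambda^+$-presentable, and its $\lambda^+$-presentable objects are the bounded ones.
\end{corollary}

\begin{proof}
A morphism from a bounded coalgebra to $X$ consists of at most $\lambda$ elements of $X$, subject to at most $\lambda$ equations in $X$, $X\otimes X$ and $\cR$. If $X$ is a $\lambda^+$-directed colimit of coalgebras $X_i$, then $X\otimes X=\operatorname{colim}X_i\otimes X_i$. So the elements lift to one stage, the equations hold at a later stage, and two lifts eventually agree. Hence bounded objects are $\lambda^+$-presentable, and they form a set up to isomorphism. By Lemma \ref{closure}, every object is the $\lambda^+$-directed union of its bounded subcoalgebras. The identity of a $\lambda^+$-presentable object factors through one of these, so such an object is bounded.
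\end{proof}

In particular $\sCoalg_\cR$ is complete \cite[Corollary 1.28]{AR}, and the small object argument applies to every set of morphisms.

\section{A brief review of local weak equivalences}\label{review}

Local weak equivalences are the maps inducing isomorphisms on the sheaf of path components and on the sheaves of homotopy groups at all local base points \cite{Ja1,Ja2}. For a simplicial $\cR$-module $M$, let $H_n(M)$ be the presheaf $U\mapsto\pi_n(M(U),0)$, which is the homology of the normalized chain complex. Translation identifies the homotopy groups at any base point with those at $0$. Therefore a map of simplicial $\cR$-modules is a local weak equivalence exactly when it induces isomorphisms on the sheaves associated with all the $H_n$. In particular, $\cW_\cR$ has the two-out-of-three property and is closed under retracts.

Call an abelian presheaf \emph{locally zero} if its associated sheaf is zero, and call a $\Phi$-monomorphism \emph{trivial} if it lies in $\cW_\cR$. Sheafification is exact and preserves colimits, which gives the following facts.
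\begin{itemize}
\item[(W1)] A $\Phi$-monomorphism $A\to B$ is trivial if and only if $H_*(B/A)$ is locally zero.
\item[(W2)] A subpresheaf of a locally zero presheaf is locally zero.
\item[(W3)] The $\Phi$-monomorphisms and the trivial $\Phi$-monomorphisms are each closed under pushouts, transfinite compositions and retracts.
\end{itemize}
For (W3), note that a pushout of an injection of modules is an injection with the same cokernel, and that homology commutes with directed colimits.

\section{Proof of Theorem A}\label{proofA}

We use the standard recognition theorem, in the notation of \cite{Ho} except that $\Cof(I)$ denotes the class of retracts of maps in $I\cell$.

\begin{theorem}[{\cite[Theorem 2.1.19]{Ho}}]\label{recognition}
In a locally presentable category, let $W$ be a class of maps which contains the isomorphisms, is closed under retracts and has the two-out-of-three property. Let $I$ and $J$ be sets of maps such that
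\begin{itemize}
\item[(i)] $J\cell\subseteq W\cap\Cof(I)$;
\item[(ii)] $I\inj\subseteq W$;
\item[(iii)] $W\cap\Cof(I)\subseteq\Cof(J)$, or $W\cap J\inj\subseteq I\inj$.
\end{itemize}
Then there is a model structure with weak equivalences $W$, generating cofibrations $I$ and generating trivial cofibrations $J$.
\end{theorem}

Let $\cI$ be a set of representatives for the $\Phi$-monomorphisms between bounded objects, and let $\cJ=\cI\cap\cW_\cR$.

\begin{proposition}\label{cells}
Every $\Phi$-monomorphism is in $\cI\cell$, and every trivial one is in $\cJ\cell$.
\end{proposition}

\begin{proof}
Let $f\colon A\to B$ be a $\Phi$-monomorphism and let $x$ be an element of $B$. Regard $f$ as a coalgebra on $[1]\times\Delta\times\cC$. Its submodules are the pairs of submodules $A'\subseteq A$, $B'\subseteq B$ with $f(A')\subseteq B'$. The functor
\[
F(A',B')=\bigoplus_{U,n}\Big((B'/A')(U)_n\oplus H_n(B'/A')(U)\Big)
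\]
satisfies the hypotheses of Lemma \ref{closure}. We obtain a map $f'\colon A'\to B'$ in $\cI$, with a morphism $f'\to f$, such that $x\in B'$ and both
\[
B'/A'\to B/A\qquad\text{and}\qquad H_*(B'/A')\to H_*(B/A)
\]
are injective. The coalgebra map $A\sqcup_{A'}B'\to B$ is injective on $A$ and induces the first of these maps on the quotients by $A$. So it is a $\Phi$-monomorphism, and its image contains $x$. If $f$ is trivial, then $f'\in\cJ$ by (W1) and (W2).

Now well-order the elements of $B$ as $(x_\alpha)_{\alpha<\gamma}$, and define $\Phi$-monomorphisms $A_\alpha\to B$ as follows. Put $A_0=A$ and take colimits at limit ordinals. Let $A_{\alpha+1}$ be the pushout just constructed for the map $A_\alpha\to B$ and the element $x_\alpha$. Then $A_\gamma\to B$ is bijective, hence an isomorphism, so $f\in\cI\cell$. Suppose that $f$ is trivial and that the cells attached before stage $\alpha$ lie in $\cJ$. Then $A_\alpha\to B$ is trivial by (W3) and two-out-of-three, so the next cell lies in $\cJ$ as well. By induction, $f\in\cJ\cell$.
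\end{proof}

Simplicial objects in a complete and cocomplete category form a tensored and cotensored simplicial category \cite[Theorem II.2.5]{GJ}. In our case the tensor with a simplicial set $K$ is given by $(K\otimes A)_n=\bigoplus_{K_n}A_n$, that is, $K\otimes A=\cR\{K\}\otimes A$.

\begin{lemma}\label{product}
Let $i\colon K\subseteq L$ be an inclusion of simplicial sets and $f\colon A\to B$ a $\Phi$-monomorphism. Then
\[
i\,\square\,f\colon\ K\otimes B\sqcup_{K\otimes A}L\otimes A\longrightarrow L\otimes B
\]
is a $\Phi$-monomorphism. If $i$ is a horn inclusion, it is a sectionwise weak equivalence. If $i$ is $\partial\Delta^n\subseteq\Delta^n$ and $f$ is trivial, it is trivial.
\end{lemma}

\begin{proof}
In degree $m$ the map is the inclusion $\bigoplus_{K_m}B_m\oplus\bigoplus_{L_m\setminus K_m}A_m\to\bigoplus_{L_m}B_m$. Its cokernel is $(\ZZ\{L\}/\ZZ\{K\})\otimes_\ZZ(B/A)$. By the Eilenberg--Zilber theorem, the homology of this cokernel is naturally that of $N(L,K)\otimes_\ZZ N(B/A)$, where $N$ denotes normalized chains. For a horn, $N(L,K)$ is contractible. For $\partial\Delta^n\subseteq\Delta^n$, it is $\ZZ$ in degree $n$, so we get a shift of $H_*(B/A)$ and (W1) applies.
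\end{proof}

\begin{lemma}\label{cylinder}
Every map $f\colon A\to B$ factors as a $\Phi$-monomorphism $i\colon A\to M(f)$ followed by a sectionwise weak equivalence $p\colon M(f)\to B$.
\end{lemma}

\begin{proof}
Let $M(f)=B\sqcup_{\{0\}\otimes A}\Delta^1\otimes A$, let $i$ be the inclusion of $\{1\}\otimes A$, and let $p$ be the projection. Then $i$ is degreewise the inclusion of a direct summand. The map $B\to M(f)$ is a section of $p$, and it is a pushout of $\{0\}\otimes A\to\Delta^1\otimes A$. By Lemma \ref{product} it is injective with sectionwise acyclic cokernel, and the claim about $p$ follows.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{cells} and (W3), $\Cof(\cI)$ is the class of $\Phi$-monomorphisms and $\cJ\cell$ is the class of trivial ones. This gives conditions (i) and (iii) of Theorem \ref{recognition}. For (ii), let $f\in\cI\inj$ and write $f=pi$ as in Lemma \ref{cylinder}. Since $i\in\Cof(\cI)$, the map $f$ has the right lifting property with respect to $i$. So $f$ is a retract of $p$, and $f\in\cW_\cR$. This establishes the model structure.

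Every object is cofibrant, which implies left properness \cite[Corollary 13.1.3]{Hi}. The pushout product axiom need only be checked on generating cofibrations and generating trivial cofibrations \cite[Corollary 4.2.5]{Ho}, so Lemma \ref{product} shows that the model structure is simplicial.

Finally, let $\kappa>\lambda$ be regular, and let $\cI_\kappa$ consist of the $\Phi$-monomorphisms between $\kappa$-presentable objects. By Corollary \ref{presentable}, this is a set up to isomorphism and it contains $\cI$. Since $\cI_\kappa\subseteq\Cof(\cI)$, it generates the cofibrations.
\end{proof}

\begin{remark}\label{smaller}
This remark is not needed for Theorems A and B. The argument in \cite{Ra} applies to any regular $\kappa>\max\{\aleph_0,|\mathrm{Mor}\,\cC|\}$ for which $\sCoalg_\cR$ is locally $\kappa$-presentable, and such a $\kappa$ may be at most $\lambda$. We do not claim that $\cI_\kappa$ then generates all $\Phi$-monomorphisms. However, the lemmas above still give the model structure with cofibrations $\Cof(\cI_\kappa)$. Note that the $\kappa$-presentable objects are now bounded. They are closed under finite colimits, and also under $K\otimes-$ for finite $K$, because the right adjoint $(-)^K$ is degreewise a finite limit.

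For (ii) we argue as in \cite{Ra}. A map $q\in\cI_\kappa\inj$ is a directed colimit of maps $f$ between $\kappa$-presentable objects. Write $f=pi$ as in Lemma \ref{cylinder}. Then $i\in\cI_\kappa$, so $f\to q$ factors through $p$, whose mapping cone is acyclic. Hence the cone of $q$ is acyclic.

For (i) and (iii) we use Smith's construction \cite{Be}. For each square from a map $S\to T$ in $\cI_\kappa$ to a weak equivalence $A\to B$ between bounded objects, factor $A\sqcup_ST\to B$ as a map in $\cI_\kappa\cell$ followed by a map $C\to B$ in $\cI_\kappa\inj$. The resulting maps $A\to C$ form a set $\cJ_\kappa\subseteq\cW_\cR\cap\Cof(\cI_\kappa)$, which gives (i) by (W3). Apply Lemma \ref{closure} with $F$ the homology of the mapping cone. By (W2), every square from $S\to T$ to a weak equivalence factors through some $A\to B$ as above, hence through a map in $\cJ_\kappa$. So $\cW_\cR\cap\cJ_\kappa\inj\subseteq\cI_\kappa\inj$, which is (iii). Left properness and the simplicial axiom are inherited from Theorem A, since $\cI_\kappa$ is closed under pushout product with $\partial\Delta^n\subseteq\Delta^n$.
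\end{remark}

\section{Comparison with simplicial presheaves}\label{comparison}

Let $\sF$ be a presheaf of fields. An element $g$ of a coalgebra is \emph{group-like} if $\mu(g)=g\otimes g$ and $\epsilon(g)=1$. The group-like elements of $A\in\sCoalg_\sF$ form a simplicial presheaf $\rho(A)$, and there is an adjunction
\begin{equation}\label{adjunction}
\sF\{-\}\colon\sPSh\rightleftarrows\sCoalg_\sF:\rho .
\end{equation}
Let $v=\sum c_xx$ be an element of $\sF\{X\}$, and let $\delta_x$ be the functional giving the coefficient of $x$. Then
\[
(\delta_x\otimes1)\mu(v)=c_xx .
\]
This formula has two consequences. First, if $v$ is group-like, then $c_xv=c_xx$ for all $x$, so $v\in X$. Thus the unit $X\to\rho\sF\{X\}$ is an isomorphism and $\sF\{-\}$ is fully faithful. Second, a subcoalgebra which contains $v$ contains each $x$ with $c_x\ne0$. Thus every subcoalgebra of $\sF\{X\}$ has the form $\sF\{X'\}$ for a simplicial subpresheaf $X'\subseteq X$.

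\begin{proposition}\label{localization}
The $\sF$-homology equivalences and the monomorphisms are the weak equivalences and the cofibrations of a model structure on $\sPSh$. For this structure, \eqref{adjunction} is a Quillen adjunction.
\end{proposition}

\begin{proof}
Identify the locally presentable category $\sPSh$ with the essential image of $\sF\{-\}$. The monomorphisms then correspond to the $\Phi$-monomorphisms. This full subcategory is closed under colimits, under subcoalgebras, and under tensors, since $K\otimes\sF\{X\}=\sF\{K\times X\}$. The proofs of Proposition \ref{cells} and Lemma \ref{cylinder} use only these constructions. So the verification of Theorem \ref{recognition} applies unchanged to those members of $\cI$ and $\cJ$ which lie in the subcategory. By construction, $\sF\{-\}$ preserves cofibrations and weak equivalences.
\end{proof}

Every local weak equivalence is an $\sF$-homology equivalence \cite[Lemma 2.1]{Ja3}, and the cofibrations of Jardine's model category are the monomorphisms. So the model category of Proposition \ref{localization} is $\mathrm{L}_\sF\sPSh_{\mathrm{inj}}$.

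\section{Proof of Theorem B}\label{proofB}

\subsection{} Let $A$ be a coalgebra over an algebraically closed field $k$, and let $\mu^{(n)}\colon A\to A^{\otimes(n+1)}$ be the iterated comultiplication. For $g\in\rho(A)$, put $\pi_g(a)=a-\epsilon(a)g$ and
\begin{equation}\label{component}
A_g=\{a\in A:\ (\pi_g^{\otimes n}\otimes1)\,\mu^{(n)}(a)=0\text{ for some }n\ge1\}.
\end{equation}
Note that $g\in A_g$.

\begin{lemma}\label{decomposition}
The $A_g$ are subspaces of $A$, and $A=\bigoplus_{g\in\rho(A)}A_g$.
\end{lemma}

\begin{proof}
The dual $E=\mathrm{Hom}_k(A,k)$ is a commutative $k$-algebra under convolution, and it acts on $A$ by $\varphi\cdot a=(\varphi\otimes1)\mu(a)$. Evaluation at $g\in\rho(A)$ is an algebra map $E\to k$ with kernel $\fm_g=\{\varphi\circ\pi_g:\varphi\in E\}$. Distinct elements $g$ give distinct maximal ideals. We have
\[
(\varphi_1\circ\pi_g)\cdots(\varphi_n\circ\pi_g)\cdot a=(\varphi_1\otimes\dots\otimes\varphi_n\otimes1)(\pi_g^{\otimes n}\otimes1)\mu^{(n)}(a),
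\]
so $A_g$ consists of the elements killed by a power of $\fm_g$.

If $\mu(a)=\sum a_i'\otimes a_i''$, then $Ea$ lies in the span of the $a_i''$, so it is finite-dimensional. Hence $A$ is the direct sum of its $\fm$-power torsion submodules, where $\fm$ runs over the maximal ideals of $E$. It remains to show that $\fm$ is one of the $\fm_g$ if its summand is nonzero.

Such a summand contains an element $v\ne0$ killed by $\fm$. The field $E/\fm\cong Ev$ is finite over $k$, hence equal to $k$. So $\varphi\cdot v=\chi(\varphi)v$ for an algebra map $\chi\colon E\to k$ with kernel $\fm$. Applying $\epsilon$ gives $\varphi(v)=\chi(\varphi)\epsilon(v)$ for all $\varphi$. Thus $\epsilon(v)\ne0$, and we rescale $v$ so that $\epsilon(v)=1$. Then $\chi(\varphi)=\varphi(v)$ and $(\varphi\otimes1)\mu(v)=\varphi(v)v$ for all $\varphi$. This says that $v$ is group-like and $\fm=\fm_v$.
\end{proof}

Define a linear map
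\[
r_A\colon A\longrightarrow k\{\rho(A)\},\qquad r_A(a)=\epsilon(a)\,g\quad\text{for }a\in A_g .
\]
It is a retraction of the canonical map $k\{\rho(A)\}\to A$.

Let $\sigma\colon k\to k'$ be a homomorphism of algebraically closed fields. Let $h\colon A\to A'$ be a $\sigma$-semilinear map to a $k'$-coalgebra with $\mu h=(h\otimes h)\mu$ and $\epsilon h=\sigma\epsilon$. For $g\in\rho(A)$, the element $h(g)$ is group-like and $\pi_{h(g)}h=h\pi_g$. So $h(A_g)\subseteq A'_{h(g)}$ by \eqref{component}, and
\begin{equation}\label{natural}
r_{A'}(h(a))=\sigma(\epsilon(a))\,h(g)\qquad\text{for }a\in A_g .
\end{equation}
In other words, the retraction is natural with respect to all such maps $h$.

\subsection{} Let $\sF$ be a presheaf of algebraically closed fields. The restriction maps and simplicial operators of an object of $\sCoalg_\sF$ are maps of the kind just considered, and so are the components of a morphism. By \eqref{natural}, the simplicial $\sF$-module $\sF\{\rho(A)\}$ is therefore a retract of $\Phi(A)$, naturally in $A$. If $f$ is a weak equivalence, then $\sF\{\rho(f)\}$ is a retract of $\Phi(f)$, so it is a weak equivalence too. Thus $\rho$ takes weak equivalences to $\sF$-homology equivalences.

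Both functors in \eqref{adjunction} now preserve weak equivalences, so the adjunction descends to the homotopy categories. The induced left adjoint is $\mathbb{L}\sF\{-\}$. The induced unit is represented by the isomorphism $X\to\rho\sF\{X\}$ of Section \ref{comparison}. A left adjoint with invertible unit is fully faithful, and Theorem B follows. \qed

\end{document}
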